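\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}[1]{\noindent\textit{Proof of #1}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Global existence of a local Magnus exponent\\ for quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The norm conditions for the convergence of the Magnus expansion of $Y'=A(t)Y$ say almost
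nothing when $A(t)$ is a sum of local terms on a long chain. We prove that whenever the
solution $Y$ is positive definite, as it is for symmetric products in imaginary time and for
many transfer matrices, $\log Y$ is a Hamiltonian with exponentially decaying interactions. The
bounds are independent of the length of the chain and of the dimension of its sites, and neither
the coefficients nor the time interval need be small. For time-symmetric coefficients, the
Magnus series therefore converges geometrically once its terms are grouped by their support and
each group is continued analytically. For arbitrary local $A(t)$, both factors in the polar
decomposition of $Y$ have local generators. The proof rests on a criterion for a von Neumann
algebra to be invariant in real time, given its behaviour under one step in imaginary time.
\end{abstract}

\section{Introduction}\label{sec.1}

Consider the linear initial value problem
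\begin{equation}\label{ode}
  \frac{dY}{dt}=A(t)Y,\qquad Y(0)=1 .
\end{equation}
Magnus \cite{magnus} sought its solution in the form $Y=\exp\Omega$ and obtained for the
exponent a series $\Omega=\sum_{k\ge1}\Omega_k$, beginning with
\[
  \Omega_1(t)=\int_0^tA(s)\,ds,\qquad
  \Omega_2(t)=\frac12\int_0^t\!ds\int_0^s\!ds'\,[A(s),A(s')].
\]
Each $\Omega_k$ is a $k$-fold integral of nested commutators. The expansion owes most of its
uses to this fact \cite{bcor}: if $A(t)$ belongs to a Lie algebra, so does every term.

In many-body physics the relevant Lie algebra consists of sums of local operators. On a chain
one has
\begin{equation}\label{chain}
  A(t)=\sum_xA_x(t),\qquad A_x(t)\ \mbox{ acting on the sites $x$ and $x+1$},
\end{equation}
and $\Omega_k$ is a sum of terms acting on at most $k+1$ consecutive sites. This is why $\Omega$
is called an effective Hamiltonian. But the series is known to converge only when
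$\int\|A\|<\pi$ \cite{mn,casas}, and $\|A\|$ is typically proportional to the length of the
chain. The two basic questions singled out by Casas \cite{casas}, on existence and on
convergence, then take the following form.
\begin{itemize}
\item For which coefficients and which times is the exact exponent $\Omega$ a local Hamiltonian,
with bounds that do not deteriorate as the chain grows?
\item When this happens, can $\Omega$ be recovered from the Magnus series?
\end{itemize}

We answer both questions, for all times, when $A(1-t)=A(t)^*$ on an interval normalized to
$[0,1]$. In that case $Y(1)$ is positive definite. The class contains the symmetric
Baker--Campbell--Hausdorff (BCH) products $\e^{A/2}\e^{B}\e^{A/2}$ of local Hamiltonians, and all
transfer matrices $W^*W$ in which $W$ consists of finitely many layers of invertible local
gates. We show that
\begin{equation}\label{intro}
  \log Y(1)=\sum_{I}\Phi_I,\qquad \|\Phi_I\|\le C\e^{-a|I|},
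\end{equation}
where $I$ runs over intervals and $\Phi_I$ is the resummation of the Magnus terms with support
$I$. The constants $C,a>0$ depend only on $\int_0^1\max_x\|A_x(t)\|\,dt$, which may be
arbitrarily large. In particular, such a transfer matrix defines a real-time dynamics on the
infinite chain with a finite speed of propagation, at any coupling.

Earlier work is reviewed in section \ref{sec.2}. Section \ref{sec.3} contains the theorem on
operator algebras that takes the place of a smallness assumption. In section \ref{sec.4} we
deduce (\ref{intro}), treat coefficients without any symmetry, and show by examples that the
exponential decay cannot be improved. The scope of the results is discussed in section
\ref{sec.5}.

\section{Existence and locality of $\Omega$: previous results}\label{sec.2}

\subsection{On the existence of $\Omega$}

Following Wei \cite{wei}, Casas \cite{casas} separates four assertions: (A) $Y$ has a
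logarithm; (B) the logarithm lies in the Lie algebra of the coefficients; (C) it solves the
differential equation of Magnus; (D) it is the sum of the series. The condition
$\int\|A\|<\pi$ gives all four, as proved by Moan and Niesen \cite{mn} for real matrices and by
Casas for operators on a Hilbert space (with $Y$ normal in infinite dimension). The constant
$\pi$ is optimal. Beyond it, convergence is governed by collisions of the eigenvalues of the
solution of $Y'=\varepsilon A(t)Y$ for complex $\varepsilon$ \cite{mn,casas}. Lakos
\cite{lakos1,lakos3} has studied the corresponding constants for Banach algebras and
Banach--Lie algebras. None of these criteria is uniform in the length of a chain.

For positive definite $Y$, (A) is immediate, since there is a unique Hermitian logarithm. Our
subject is (B), understood uniformly in the length, in a regime where (D) fails.

\subsection{The Magnus series in extended systems}

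For local coefficients the available volume-independent bounds on $\Omega_k$ grow factorially,
and the series is generally expected to diverge in the thermodynamic limit. Kuwahara, Mori and
Saito \cite{kms} and Abanin, De Roeck, Ho and Huveneers \cite{adhh} showed that, at high
frequency, a truncated expansion describes unitary evolutions for exponentially long times.
Recent work on product formulas also avoids the full BCH series by truncation \cite{zhou}. These
results require a short period, and they do not concern the exact logarithm.

Exact logarithms can be computed in solvable models, such as the Ising transfer matrix
\cite{sml}. Hastings \cite{hastings} related a local change of a Hamiltonian to a quasi-local
change of its exponential. The work closest to ours is that of Kuwahara \cite{kuwahara}, who
controls the logarithm of a Gibbs operator multiplied on both sides by a quasi-local factor, and
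obtains effective Hamiltonians for marginals on intervals. There the starting point is an
operator whose logarithm is already local. In (\ref{chain}) there is a noncommuting factor of
arbitrary size at every bond, and no such starting point is available. The difficulty of
expanding a noncommutative logarithm in clusters, even at high temperature, is discussed in
\cite{bcp}.

We shall use Araki's estimate for imaginary-time evolution in one dimension \cite{araki}. It
shows that $Y^mPY^{-m}$ is almost local for local $P$ and every \emph{integer} $m$. The step from
integer powers to the powers $Y^{it}$ is the main issue, and we turn to it now.

\section{A general result on real and imaginary time}\label{sec.3}

\subsection{General formulation}

Let $K$ be a self-adjoint operator on a Hilbert space $\cH$, and put
$\alpha_t(X)=\e^{itK}X\e^{-itK}$. A bounded operator $X$ is \emph{entire} if
$t\mapsto\alpha_t(X)$ extends to a norm-holomorphic function on $\mathbb C$. Formally,
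$\alpha_{-i}(X)=\e^{K}X\e^{-K}$.

\begin{theorem}\label{th.abs}
Let $\cA_1\subset\cA_2\subset\cdots$ be unital C$^*$-algebras of entire operators on $\cH$, and
let $\cM$ be the von Neumann algebra they generate. Assume that
\begin{itemize}
\item[(a)] $\alpha_{-i}(\cA_r)\subset\cM$ for every $r$;
\item[(b)] there are self-adjoint entire operators $w_r$ such that
\[
  \e^{it(K-w_r)}\cA_r\,\e^{-it(K-w_r)}=\cA_r\qquad(t\in\mathbb R)
\]
and $\sup_r\sup_{|\mathrm{Im}\,z|\le m}\|\alpha_z(w_r)\|<\infty$ for every $m$.
\end{itemize}
Then $\alpha_t(\cM)=\cM$ for all real $t$.
\end{theorem}

In the application, $w_r$ is the part of $\Omega$ that couples the interval $[-r,r]$ to the rest
of the chain. It is bounded, but it is not known to be concentrated near the ends of the
interval. The idea is to subtract a weak limit of the $w_r$, which contains any coupling of
infinite range, and then to show that putting it back does no harm.

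Fix a free ultrafilter on $\mathbb N$ and let $V$ be the $\sigma$-weak limit of $w_r$ along it.
By (b), the limits of $\alpha_z(w_r)$ form a locally bounded, weakly holomorphic function of $z$.
Hence $V$ is self-adjoint and entire. Put
\[
  K_0=K-V,\qquad \alpha^0_t(X)=\e^{itK_0}X\e^{-itK_0},\qquad u(t)=\e^{-itK_0}\e^{itK}.
\]
Since $u'(t)=iu(t)\alpha_{-t}(V)$, the function $u$ extends to an entire function with invertible
values, and $u(\bar z)^*=u(z)^{-1}$. Every entire $X$ is also entire for $\alpha^0$, with
\begin{equation}\label{cocycle}
  \alpha^0_z(X)=u(-z)\,\alpha_z(X)\,u(-z)^{-1}.
\end{equation}
The same holds for the group $\alpha^r$ generated by $K-w_r$.

The first lemma adapts the argument of Sakai and Kishimoto for derivations with bounded surface
energy \cite{sakai76,kishimoto}.

\begin{lemma}\label{l.surface}
$\alpha^0_t(\cM)=\cM$ for all real $t$.
\end{lemma}
\pf{Lemma \ref{l.surface}} For entire $X$, denote by $\delta X$, $\delta_0X$ and $\delta_rX$ the
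derivatives at $t=0$ of $\alpha_t(X)$, $\alpha_t^0(X)$ and $\alpha_t^r(X)$. Then
\[
  \delta_0X=\delta X-i[V,X],\qquad \delta_rX=\delta X-i[w_r,X].
\]
If $X\in\cA_r$, then $\delta_sX\in\cA_s$ for all $s\ge r$. Taking the limit in $s$ gives
$\delta_0X\in\cM$.

Let $c=\sup_r\|w_r\|$, $\lambda>4c$ and $R_\lambda=\int_0^\infty\e^{-\lambda t}\alpha^0_t\,dt$.
For $X\in\cA_r$, the operator $X'=\int_0^\infty\e^{-\lambda t}\alpha^r_t(X)\,dt$ belongs to
$\cA_r$ and satisfies $(\lambda-\delta_r)X'=X$ and $\|X'\|\le\|X\|/\lambda$. Therefore
\[
  X=(\lambda-\delta_0)X'+X'',\qquad X''=(\delta_0-\delta_r)X'=i[w_r-V,X'],
\]
where $X''\in\cM$ and $\|X''\|\le4c\|X\|/\lambda$. It follows that $R_\lambda X=X'+R_\lambda X''$.

Let $\varphi$ be a normal functional on $B(\cH)$ that vanishes on $\cM$, and let $d$ be the norm
of the restriction to $\cM$ of the normal functional $\varphi\circ R_\lambda$. We have just shown
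that $|\varphi(R_\lambda X)|\le4cd\|X\|/\lambda$ on $\bigcup_r\cA_r$. By Kaplansky's density
theorem, $d\le4cd/\lambda$, so $d=0$. Uniqueness of the Laplace transform gives
$\varphi(\alpha^0_t(X))=0$ for $X\in\cM$ and $t\ge0$. Thus $\alpha^0_t(\cM)\subset\cM$ for
$t\ge0$, and negative times are treated in the same way.
\qed

Next we compare $\e^{K}$ with $\e^{K_0}$. We use the theorem of Kadison and Sakai that every
derivation of a von Neumann algebra is inner \cite{kadison,sakai66}. The passage from a positive
operator to its logarithm in the following proof goes back to Gardner \cite{gardner}.

\begin{lemma}\label{l.split}
There are bounded self-adjoint operators $g_1\in\cM$ and $g_2\in\cM'$ such that
\[
  \e^{K/2}=\big|\,\e^{g_2/2}\,\e^{g_1/2}\,\e^{K_0/2}\big| .
\]
\end{lemma}
\pf{Lemma \ref{l.split}} By Lemma \ref{l.surface} and analytic continuation, $\alpha^0_z$ maps
entire elements of $\cM$ into $\cM$. Put $E=u(-i)$. For $X\in\cA_r$, (a) and (\ref{cocycle}) give
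\[
  EXE^{-1}=\alpha^0_{i}\big(\alpha_{-i}(X)\big)\in\cM .
\]
Hence $E\cM E^{-1}\subset\cM$. By Lemma \ref{l.surface}, the same inclusion holds with $E$
replaced by $E(t)=\alpha^0_t(E)$ for real $t$. The identity
$\alpha^0_t(u(s))=u(s-t)u(-t)^{-1}$ extends to complex $s$, so that
\[
  E(t)=u(-i-t)\,u(-t)^{-1}.
\]
This is an entire function with invertible values, so $E(z)\cM E(z)^{-1}\subset\cM$ for all
complex $z$. At $z=-i/2$ we obtain
\[
  G\cM G^{-1}\subset\cM,\qquad G=u(-i/2)\,u(i/2)^{-1}=J^*J,\qquad J=u(i/2)^{-1}.
\]
The operator $G$ is positive, bounded and invertible. Let $g=\log G$. As an operator on $B(\cH)$,
$\ad_g$ has real spectrum, and $\exp(\ad_g)$ is conjugation by $G$. Expanding the logarithm about
a large positive number expresses $\ad_g$ as a norm limit of polynomials in $\exp(\ad_g)$. Hence
$[g,\cM]\subset\cM$. By the Kadison--Sakai theorem, $\ad_g=\ad_{g_1}$ on $\cM$ for some
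$g_1\in\cM$, which may be replaced by its self-adjoint part. Then $g_2=g-g_1\in\cM'$ and
$|J|=\e^{g_2/2}\e^{g_1/2}$.

Finally, $\e^{itK}=u(-t)^{-1}\e^{itK_0}$. A vector $\xi$ lies in the domain of $\e^{K/2}$ exactly
when $t\mapsto\e^{itK}\xi$ has a continuous extension to $-1/2\le\mathrm{Im}\,t\le0$ that is
holomorphic inside, and likewise for $K_0$. The two domains therefore coincide, and
$\e^{K/2}=J\e^{K_0/2}$. Since $J$ is a unitary operator times $|J|$, the lemma follows.
\qed

The last lemma is a form of the crossed product construction of Takesaki \cite{takesaki}. We
include a direct proof.

\begin{lemma}\label{l.polar}
Let $\cN$ be a von Neumann algebra on $\cH$, and let $S$ be a positive injective self-adjoint
operator with $S^{it}\cN S^{-it}=\cN$ for all real $t$. Let $B\in\cN$ be invertible, and let
$BS=US_1$ be the polar decomposition. Then $U\in\cN$, and $S_1^{it}S^{-it}\in\cN$ for all real $t$.
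\end{lemma}
\pf{Lemma \ref{l.polar}} The operator $BS$ is closed and injective and has dense range, so $U$ is
unitary and $S_1$ is injective. Let $D$ be the positive operator on $L^2(\mathbb R)$ for which
$D^{it}$ is translation by $t$. For a unitary $Z\in\cN'$, define a unitary operator on
$\cH\otimes L^2(\mathbb R)$ by
\[
  (\widetilde Z\xi)(s)=S^{is}ZS^{-is}\,\xi(s).
\]
It commutes with $S^{it}\otimes D^{it}$. It also commutes with $B\otimes1$, because
$S^{is}ZS^{-is}\in\cN'$. Hence it commutes with the closed operator
\[
  (B\otimes1)(S\otimes D)=(U\otimes1)(S_1\otimes D).
\]
The right-hand side is a polar decomposition. So $\widetilde Z$ commutes with $U\otimes1$ and
with $S_1^{it}\otimes D^{it}$, and consequently with $S_1^{it}S^{-it}\otimes1$. By strong
continuity at $s=0$, $Z$ commutes with $U$ and with $S_1^{it}S^{-it}$. The bicommutant theorem
completes the proof.
\qed

\pf{Theorem \ref{th.abs}} Apply Lemma \ref{l.polar} with $\cN=\cM$, $S=\e^{K_0/2}$ and
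$B=\e^{g_1/2}$. We get $\e^{g_1/2}S=US_1$ with $U\in\cM$ and $S_1^{it}S^{-it}\in\cM$. Thus
$S_1^{it}$ normalizes $\cM$, and hence also $\cM'$. Since $U$ commutes with $g_2$, Lemma
\ref{l.split} gives $\e^{K/2}=|\e^{g_2/2}S_1|$. Apply Lemma \ref{l.polar} again, now to $\cM'$,
$S_1$ and $\e^{g_2/2}$. It yields $\e^{itK/2}S_1^{-it}\in\cM'$. Therefore $\e^{itK/2}$ normalizes
$\cM$.
\qed

\subsection{An example}

\noindent\textbf{Example 1}. Invariance under integer steps in imaginary time does not by itself
imply invariance in real time. Let $\alpha$ be the translation group on
$L^2(\mathbb R;\mathbb C^2)$. With $\sigma_1,\sigma_3$ the Pauli matrices, consider the
projections
\[
  p(s)=\tfrac12\big(1+\tanh(2\pi s)\,\sigma_3+\sech(2\pi s)\,\sigma_1\big).
\]
The function $\cosh(2\pi s)p(s)$ is entire and has period $i$. The multiplication operators
$g(s)\cosh(2\pi s)p(s)$, where $g$ is entire with Gaussian decay in every horizontal strip, form
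a $*$-algebra of entire operators that is invariant under $\alpha_{\pm i}$. Its elements commute
with $p$, while their real translates in general do not. So the von Neumann algebra they generate
is not invariant under $\alpha_t$.

\section{Locality of the Magnus exponent on a chain}\label{sec.4}

\subsection{Main result on locality}

Let $\Lambda\subset\mathbb Z$ be a finite interval with a finite-dimensional Hilbert space at each
site. Sites outside $\Lambda$ are given one-dimensional spaces. For $I\subset\mathbb Z$, let
$\cA_I$ be the algebra of operators acting on the sites in $I$, and let
$\cA_{\le n}=\cA_{(-\infty,n]}$. The normalized partial trace $\mathbb E_I$ is a projection of
norm one onto $\cA_I$. Distances are measured in the operator norm.

A \emph{system} is a coefficient (\ref{chain}) on $[0,1]$, with piecewise continuous
$A_x(t)\in\cA_{\{x,x+1\}}$ that vanish unless $x,x+1\in\Lambda$. Its \emph{propagator} is
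$Y=Y(1)$, and its \emph{strength} is
\[
  \int_0^1\max_x\|A_x(t)\|\,dt .
\]
Other time intervals reduce to $[0,1]$ by rescaling, and interactions of finite range reduce to
(\ref{chain}) by grouping sites. A system is \emph{symmetric} if $A_x(1-t)=A_x(t)^*$ for all $x$
and almost all $t$. Then $Y=Y(1/2)^*Y(1/2)>0$, and we write
\[
  \Omega=\log Y,\qquad \alpha_z(X)=\e^{iz\Omega}X\e^{-iz\Omega}.
\]

Multiplying some of the $A_x$ by real numbers preserves symmetry. Let $\Omega_{[p,q]}$ be the
exponent obtained by retaining only the bonds inside $[p,q]$, with $\Omega_{[p,q]}=0$ if
$q\le p$. For $p<q$ define
\begin{equation}\label{Phi}
  \Phi_{[p,q]}=\Omega_{[p,q]}-\Omega_{[p+1,q]}-\Omega_{[p,q-1]}+\Omega_{[p+1,q-1]}.
\end{equation}
This is a Hermitian element of $\cA_{[p,q]}$, and it depends only on the coefficients inside
$[p,q]$.

\begin{theorem}\label{th.main}
For every $h>0$ there are constants $C,a>0$, depending only on $h$, such that every symmetric
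system of strength at most $h$ satisfies
\begin{equation}\label{main}
  \log Y=\sum_{I\subset\Lambda}\Phi_I,\qquad \|\Phi_I\|\le C\e^{-a|I|}.
\end{equation}
The sum runs over the intervals with at least two sites.
\end{theorem}

To relate this to the Magnus series, replace $A$ by $\varepsilon A$. A nested commutator of the
$A_x$ vanishes unless its bonds fill an interval. Let $\Omega_{k,I}$ be the part of $\Omega_k$
whose bonds fill exactly $I$. By (\ref{Phi}) and the criterion of \cite{casas},
\[
  \Phi_I(\varepsilon)=\sum_{k}\varepsilon^k\,\Omega_{k,I}
  \qquad\mbox{for }\ |\varepsilon|\,h\,(|I|-1)<\pi .
\]
The function $\Phi_I(\varepsilon)$ is real analytic on all of $\mathbb R$, because the propagators
remain positive definite. So (\ref{main}) is the Magnus series, grouped by support, with each
group continued analytically to $\varepsilon=1$.

The proof requires four lemmas. From now on, $C$ denotes constants that depend only on $h$ and on
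the parameters $\nu$ and $m$ of the statement at hand. They never depend on $\Lambda$ or on the
dimensions of the sites. For $\nu>0$ put
\[
  |B|_{x,\nu}=\inf\Big\{\sum_{k\ge0}\e^{\nu k}\|B_k\|\ :\ B=\sum_{k\ge0}B_k,\ \
  B_k\in\cA_{[x-k,x+k]}\Big\}.
\]
This norm is submultiplicative and invariant under adjoints. We say that $B$ is \emph{localized
at $x$} if $|B|_{x,\nu}\le C$ for every $\nu$, with $C$ as just described. Notice that for an
integer $m$, $Y^m$ is the propagator of a system of strength at most $|m|h$.

The first lemma is the estimate of Araki \cite{araki}, for time-dependent coefficients.

\begin{lemma}\label{l.araki}
(Araki). Let $W$ and $\widetilde W$ be propagators of systems of strength at most $h$, not
necessarily symmetric. Then
\begin{equation}\label{araki}
  |WBW^{-1}|_{x,\nu}\le C\,|B|_{x,\nu+4h}.
\end{equation}
If the two systems differ only on the bond $\{x,x+1\}$, then $W\widetilde W^{-1}$ and its inverse
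are localized at $x$.
\end{lemma}
\pf{Lemma \ref{l.araki}} Let $P$ act on an interval of $\ell$ sites, and expand $WPW^{-1}$ in
time-ordered integrals of $[A_{x_n}(t_n),\ldots,[A_{x_1}(t_1),P]\ldots]$. A term vanishes unless
each bond meets the interval formed by the initial one and the preceding bonds. Let $P_k$ be the
sum of the terms for which the final interval has $\ell+k$ sites. Such an interval contains fewer
than $\ell+k$ bonds, and two bonds enlarge it. Hence $\|P_k\|\le f_k(h)\|P\|$, where
\[
  f_k'=2(\ell+k)f_k+4f_{k-1},\qquad f_k(0)=\delta_{k0},\qquad f_{-1}=0 .
\]
The solution is $f_k(h)=\e^{2\ell h}\,2^k(\e^{2h}-1)^k/k!$. Apply this to each $B_j$, with
$\ell=2j+1$, and sum over $k$ and $j$ to obtain (\ref{araki}).

The function $Z(t)=\widetilde W(t)^{-1}W(t)$ solves
\[
  Z'=\widetilde W(t)^{-1}\big(A_x(t)-\widetilde A_x(t)\big)\widetilde W(t)\,Z .
\]
By (\ref{araki}) and Gronwall's inequality in the norm $|\cdot|_{x,\nu}$, $Z(1)$ is localized at
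$x$. So is $W\widetilde W^{-1}=WZ(1)W^{-1}$. Exchanging the two systems gives the inverse.
\qed

We shall often apply functions of $\ad_\Omega$. If $f(u)=\int\hat f(t)\e^{itu}dt$ is a Schwartz
function and $\beta\in\mathbb R$, then
\begin{equation}\label{fourier}
  f(\ad_\Omega+\beta)=\int\hat f(t)\,\e^{it\beta}\alpha_t\,dt,\qquad
  \|f(\ad_\Omega+\beta)X\|\le\|\hat f\|_1\|X\| .
\end{equation}
A superscript $[x]$ indicates the system \emph{cut} at $x$, in which $A_x$ is replaced by zero.
The exponent $\Omega^{[x]}$ is a sum of two operators acting on the two sides of the cut. The
next lemma is in the spirit of \cite{hastings,kuwahara}.

\begin{lemma}\label{l.cut}
In a symmetric system of strength at most $h$, let $\Omega^{(\lambda)}$ be the exponent obtained
when $A_x$ is multiplied by $\lambda\in[0,1]$. There are operators $B_\lambda$, localized at $x$,
such that
\begin{equation}\label{cut}
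  \Omega-\Omega^{[x]}=\int_0^1f(\ad_{\Omega^{(\lambda)}})B_\lambda\,d\lambda,\qquad
  f(u)=\frac{u}{\sinh u}.
\end{equation}
Moreover, $\|\alpha_z(\Omega-\Omega^{[x]})\|\le C$ for $|\mathrm{Im}\,z|\le m$.
\end{lemma}
\pf{Lemma \ref{l.cut}} Let $Y_\lambda=\exp\Omega^{(\lambda)}$, and let $Y_\lambda(1,s)$ be the
corresponding propagator from time $s$ to time $1$. By Duhamel's formula,
\[
  (\partial_\lambda Y_\lambda)Y_\lambda^{-1}=\int_0^1Y_\lambda(1,s)A_x(s)Y_\lambda(1,s)^{-1}ds .
\]
This is localized at $x$ by Lemma \ref{l.araki}. Let $B_\lambda$ be its Hermitian part. With
$D=\ad_{\Omega^{(\lambda)}}$, the formula for the derivative of the exponential gives
\[
  B_\lambda=\frac12\Big(\frac{\e^{D}-1}{D}+\frac{1-\e^{-D}}{D}\Big)\partial_\lambda\Omega^{(\lambda)}
  =\frac{\sinh D}{D}\,\partial_\lambda\Omega^{(\lambda)},
\]
which proves (\ref{cut}). For an integer $m$, put $E=Y^mY_\lambda^{-m}$. Then
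\[
  Y^m\,\big(f(D)B_\lambda\big)\,Y^{-m}=E\,\big(f(D)(Y_\lambda^mB_\lambda Y_\lambda^{-m})\big)\,E^{-1},
\]
and this is bounded by Lemma \ref{l.araki} and (\ref{fourier}). Since $\|\alpha_z(X)\|$ depends
only on $\mathrm{Im}\,z$, the three lines theorem gives the last assertion.
\qed

Because our estimates do not depend on the dimensions of the sites, a cut can be described by a
\emph{switch}. Adjoin a qubit to the site $x$ or $x+1$, and replace $A_x$ by
$A_x\otimes|1\rangle\langle1|$. The new system is symmetric and has the same strength. Its
exponent is
\[
  \Omega\otimes|1\rangle\langle1|+\Omega^{[x]}\otimes|0\rangle\langle0| .
\]
If $Q$ denotes the flip of the qubit, which acts on a single site, then
\begin{equation}\label{switch}
  \big\|\,[X_1\otimes|1\rangle\langle1|+X_0\otimes|0\rangle\langle0|,\;Q]\,\big\|=\|X_1-X_0\| .
\end{equation}

Theorem \ref{th.abs} now gives decay without a rate. For $r\ge1$ and $\ell\ge0$, let
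$\theta_\ell(r,t)$ be the supremum of $\|[\alpha_t(P),F]\|$ over all symmetric systems of strength
at most $h$, all $n$, and all
\[
  F\in\cA_{\le n},\qquad P\in\cA_{[n+r,\,n+r+\ell]},\qquad \|F\|,\|P\|\le1 .
\]
It is at most $2$, and it is lower semicontinuous in $t$.

\begin{lemma}\label{l.soft}
For fixed $h$, $\ell$ and real $t$, $\theta_\ell(r,t)\to0$ as $r\to\infty$.
\end{lemma}
\pf{Lemma \ref{l.soft}} The operator $\alpha^{[n]}_t(P)$ commutes with $F$, so
$\|[\alpha_t(P),F]\|\le2\|\alpha_t(P)-\alpha_t^{[n]}(P)\|$. By (\ref{switch}), with the qubit at
the site $n$, the last norm equals that of a commutator with a single-site operator in another
system. If the lemma fails, there are therefore $\eta>0$, a sequence of symmetric systems of
strength at most $h$, indexed by $j$, and contractions
\begin{equation}\label{contra}
  P_j\in\cA_{[0,\ell]},\qquad Q_j\in\cA_{\{-r_j\}},\qquad r_j\to\infty,\qquad
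  \|[\alpha_t(P_j),Q_j]\|\ge\eta .
\end{equation}
Here and below, $\alpha$ acts on the $j$th term of a sequence by the dynamics of the $j$th system.

Consider the C$^*$-algebra of bounded sequences $(X_j)$ modulo the sequences that tend to zero in
norm. Call a sequence \emph{regular} if $\sup_j\sup_{|\mathrm{Im}\,z|\le m}\|\alpha_z(X_j)\|$ is
finite for every $m$. The classes of regular sequences form a $*$-algebra. On its closure $\cB$,
$\alpha$ is a norm-continuous action in the sense that every orbit is continuous. By Cauchy's
estimates, the class of a regular sequence has an entire orbit.

Represent $\cB$ faithfully on a Hilbert space $\cH_0$. Then let $X\in\cB$ act on
$\cH=L^2(\mathbb R;\cH_0)$ by $(X\xi)(s)=\alpha_{-s}(X)\xi(s)$. This representation is faithful,
and in it $\alpha_t$ is implemented by the translation group, which we write as $\e^{itK}$.

Let $\cA_r$ consist of the classes of bounded sequences in $\cA_{[-r,r]}$. By (\ref{araki}) and
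the three lines theorem, these sequences are regular. Also by (\ref{araki}),
$\alpha_{-i}(\cA_r)$ lies in the norm closure of $\bigcup_s\cA_s$. So hypothesis (a) of Theorem
\ref{th.abs} holds.

In the $j$th system let
\[
  w_{r,j}=\Omega-\Omega^{[r][-r-1]}
  =\big(\Omega-\Omega^{[r]}\big)+\big(\Omega^{[r]}-\Omega^{[r][-r-1]}\big).
\]
Apply Lemma \ref{l.cut} to both terms. For the second, use also that $Y^m(Y^{[r]})^{-m}$ and its
inverse are bounded. It follows that $(w_{r,j})_j$ is regular, with bounds independent of $r$.
Let $w_r$ be its class. The unitary operators $\e^{is(\Omega-w_{r,j})}\e^{-is\Omega}$ are given by
Dyson series in the $\alpha_{s'}(w_{r,j})$, which converge uniformly in $j$. Their class is
therefore represented by $\e^{is(K-w_r)}\e^{-isK}$. Hence $K-w_r$ implements the dynamics of the
systems cut at both ends of $[-r,r]$, which preserves $\cA_r$. So (b) holds as well.

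By Theorem \ref{th.abs}, the class of $(\alpha_t(P_j))$ lies in $\cM=(\bigcup_r\cA_r)''$. The
sequence $(Q_j)$ is regular by (\ref{araki}), and its class commutes with every $\cA_r$. The two
classes thus commute. Since the representation is faithful, $\|[\alpha_t(P_j),Q_j]\|\to0$, which
contradicts (\ref{contra}).
\qed

The decay just obtained is uniform over all systems, and this allows it to be iterated.

\begin{lemma}\label{l.exp}
There is $a=a(h)>0$ with the following property. Let $f$ be holomorphic near the strip
$|\mathrm{Im}\,u|\le\pi/2$, and let it decay exponentially in that strip. Then, in every symmetric
system of strength at most $h$, for all integers $n,N$ and all $F\in\cA_{\le n}$,
\begin{equation}\label{exp}
  \dist\big(f(\ad_\Omega)F,\ \cA_{\le N}\big)\le C_f\,\e^{-a(N-n)}\|F\|,
\end{equation}
where $C_f$ depends only on $f$ and $h$.
\end{lemma}
\pf{Lemma \ref{l.exp}} Integrating $f(v)/\sinh(v-u)$ around the strip gives, for real $u$,
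\[
  f(u)=\frac1{2\pi}\int_{\mathbb R}\frac{f(v+i\pi/2)+f(v-i\pi/2)}{\cosh(u-v)}\,dv .
\]
It is therefore enough to prove (\ref{exp}) for $f(u)=\sech(u+\beta)$, uniformly in real $\beta$.

Put $D=\ad_\Omega+\beta$ and $\Delta=\e^{D}$. Let $\varphi$ be a linear functional of norm at most
one that vanishes on $\cA_{\le N}$. Define $\psi=\varphi\circ\sech D$, and let $s_n$ be the norm
of the restriction of $\psi$ to $\cA_{\le n}$. By the Hahn--Banach theorem, we have to show that
$s_n\le C\e^{-a(N-n)}$. The Fourier kernel of $\sech$ is a probability density, so $s_n\le1$.
Also $s_n=0$ when $n\le N$ lies to the left of $\Lambda$, since $\varphi(1)=0$. Finally,
\begin{equation}\label{psi}
  \psi\circ(1+\Delta^{\mp2})=2\,\varphi\circ\Delta^{\mp1}.
\end{equation}

Fix an integer $R\ge1$, to be chosen below. Let $F\in\cA_{\le n}$ with $\|F\|\le1$, and cut the
system at $y=n+R$. Write
\[
  D_y=\ad_{\Omega^{[y]}}+\beta,\qquad \Delta_y=\e^{D_y},\qquad E_m=Y^m(Y^{[y]})^{-m}.
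\]
Then $\Delta^m\Delta_y^{-m}$ is conjugation by $E_m$. For $|m|\le2$, $E_m$ and $E_m^{-1}$ are
localized at $y$. Put
\[
  X=\tfrac14\sech^2(D_y)F,\qquad\mbox{so that}\qquad F=\Delta_y^2X+2X+\Delta_y^{-2}X .
\]
The operators $X$ and $\Delta_y^{\pm1}X$ belong to $\cA_{\le y}$. Their norms are at most $C$ by
(\ref{fourier}), because $\sech^2u$ and $\e^{\pm u}\sech^2u$ are Schwartz functions. Applying
(\ref{psi}) to $\Delta_y^{\pm2}X$, we find
\begin{equation}\label{key}
  \psi(F)=\sum_\pm\psi(Z_\pm)+2\sum_\pm\varphi\big(E_{\mp1}(\Delta_y^{\pm1}X)E_{\mp1}^{-1}\big),
  \qquad Z_\pm=X-E_{\mp2}XE_{\mp2}^{-1}.
\end{equation}
By the localization of the $E_m$, the second sum is at most $C\e^{-(N-y)}$ in absolute value. For
the same reason,
\begin{equation}\label{tail}
  \dist(Z_\pm,\cA_{\le y+k})\le C\e^{-2k}\qquad(k\ge0).
\end{equation}

We claim that $Z_\pm=[X,E_{\mp2}]E_{\mp2}^{-1}$ is small when $R$ is large. Approximate $E_{\mp2}$
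in $\cA_{[y-k,y+k]}$, and use (\ref{fourier}) for the cut system. With $\kappa$ the Fourier kernel
of $\sech^2$, we obtain
\[
  \|Z_\pm\|\le\eta(R):=C\int|\kappa(t)|\min_{0\le k<R}\big(\e^{-k}+\theta_{2k}(R-k,-t)\big)\,dt .
\]
The function $\eta$ depends only on $h$. By Lemma \ref{l.soft} and dominated convergence,
$\eta(R)\to0$.

Now decompose
\[
  Z_\pm=\mathbb E_{\le y}Z_\pm+\sum_{k\ge1}\big(\mathbb E_{\le y+k}-\mathbb E_{\le y+k-1}\big)Z_\pm .
\]
The term with index $k\ge0$ lies in $\cA_{\le y+k}$. By (\ref{tail}), its norm is at most
$C\min(\eta(R),\e^{-2k})\le C\eta(R)^{1/2}\e^{-k}$. Hence (\ref{key}) gives, for $n+R\le N$,
\[
  s_n\le C\eta(R)^{1/2}\sum_{k\ge0}\e^{-k}s_{n+R+k}+C\e^{-(N-n-R)}.
\]
Put $a=1/(2R)$ and $s=\sup_n\e^{a(N-n)}s_n$, which is finite. Use the last inequality when
$n+R\le N$, and $s_n\le1$ otherwise. Since $aR=1/2$ and $a\le1/2$, the result is
\[
  s\le C\eta(R)^{1/2}s+C,
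\]
with $C$ independent of $R$. Choosing $R=R(h)$ so that $C\eta(R)^{1/2}\le1/2$ gives $s\le2C$.
\qed

Applying (\ref{exp}) to each term of a decomposition $B=\sum_kB_k$, we also have
\begin{equation}\label{exploc}
  \dist\big(f(\ad_\Omega)B,\ \cA_{\le N}\big)\le C_f\,\e^{-a(N-x)}\,|B|_{x,a}.
\end{equation}

\pf{Theorem \ref{th.main}} The identity in (\ref{main}) follows from (\ref{Phi}) by telescoping.
If $q=p+1$, then $\Phi_{[p,q]}$ is bounded by Lemma \ref{l.cut}. Let $q\ge p+2$. Restrict the
system to $[p,q]$, and install a switch for its last bond, with the qubit at the site $q$. In the
new system, the change of the exponent caused by a cut at $p$ is
\[
  w=\big(\Omega_{[p,q]}-\Omega_{[p+1,q]}\big)\otimes|1\rangle\langle1|
   +\big(\Omega_{[p,q-1]}-\Omega_{[p+1,q-1]}\big)\otimes|0\rangle\langle0| .
\]
The function $u/\sinh u$ satisfies the assumptions of Lemma \ref{l.exp}. So (\ref{cut}) and
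(\ref{exploc}) give $\dist(w,\cA_{\le q-1})\le C\e^{-a(q-p)}$. The flip $Q$ commutes with
$\cA_{\le q-1}$, and (\ref{switch}) yields
\[
  \|\Phi_{[p,q]}\|=\|[w,Q]\|\le2C\e^{-a(q-p)} .
\]
\qed

\subsection{Arbitrary coefficients and infinite chains}

Without symmetry, one has the following global form of the polar decomposition.

\begin{theorem}\label{th.polar}
For every $h>0$ there are $C,a>0$ with the following property. For any system of strength at most
$h$, write $Y(t)=\e^{H(t)}U(t)$ with $H(t)$ Hermitian and $U(t)$ unitary, and put $\Gamma=U'U^*$.
Then, for $t\in[0,1]$ (apart from the jumps of $A$ in the case of $\Gamma$),
\[
  H(t)=\sum_IH_I(t),\qquad \Gamma(t)=\sum_I\Gamma_I(t),
\]
where the sums run over intervals, $H_I\in\cA_I$ is Hermitian, $\Gamma_I\in\cA_I$ is
anti-Hermitian, and
\[
  \|H_I(t)\|\le C\e^{-a|I|},\qquad \|\Gamma_I(t)\|\le C\e^{-a|I|}\max_x\|A_x(t)\| .
\]
In particular, whenever $Y(t)$ is positive definite, its logarithm is the exponentially local
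Hamiltonian $H(t)$.
\end{theorem}
\pf{Theorem \ref{th.polar}} The operator $T=Y(t)Y(t)^*=\e^{2H}$ is the propagator of a symmetric
system of strength at most $2h$. So the assertion on $H$ follows from Theorem \ref{th.main}.

Equation (\ref{ode}) reads $A\e^H=(\e^H)'+\e^H\Gamma$. Subtracting the adjoint equation gives
$\e^H\Gamma+\Gamma\e^H=A\e^H-\e^HA^*$. With $D=\ad_{\log T}$, the solution is
\[
  \Gamma=\sum_x\Gamma_x,\qquad
  \Gamma_x=\tfrac12(A_x-A_x^*)-\tfrac12\tanh(D/4)\,(A_x+A_x^*),
\]
and each $\Gamma_x$ is anti-Hermitian. Write $\tanh(D/4)=f(D)\sinh D$, where
$f(u)=\tanh(u/4)/\sinh u$ satisfies the assumptions of Lemma \ref{l.exp}. The map
$\sinh(D)B=\frac12(TBT^{-1}-T^{-1}BT)$ is controlled by (\ref{araki}). Now (\ref{exploc}) and its
mirror image give
\[
  \|\Gamma_x-\mathbb E_{[x-r,x+r]}\Gamma_x\|\le C\e^{-ar}\|A_x(t)\| .
\]
Telescoping in $r$ and halving $a$ completes the proof.
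\qed

\begin{corollary}\label{cor}
Let symmetric coefficients $A_x(t)$ of finite strength be given for all $x\in\mathbb Z$, and let
$Y_\Lambda$ be the propagator of their restriction to $\Lambda$. For every local operator $P$ and
every $z\in\mathbb C$, the limit
\[
  \alpha_z(P)=\lim_{\Lambda\uparrow\mathbb Z}Y_\Lambda^{iz}PY_\Lambda^{-iz}
\]
exists in norm. For real $t$ it defines a strongly continuous group of automorphisms of the
quasi-local algebra. There are $C,a,v>0$, depending only on the strength, such that
\[
  \|[\alpha_t(P),Q]\|\le C\,|I|\,\|P\|\,\|Q\|\,\e^{-a(\dist(I,I')-v|t|)}
  \qquad(P\in\cA_I,\ Q\in\cA_{I'}).
\]
\end{corollary}
\pf{Corollary \ref{cor}} The $\Phi_I$ do not depend on $\Lambda$. By (\ref{main}), for some $a'>0$,
\[
  \sum_{I\ni x,y}\|\Phi_I\|\le C\,\e^{-a'|x-y|}(1+|x-y|)^{-2}.
\]
Under this condition, the Lieb--Robinson bound \cite{lr} in the form stated above, the existence
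of the limit for real $t$ and the group property are proved in \cite{nos}. By (\ref{araki}), the
functions $Y_\Lambda^{iz}PY_\Lambda^{-iz}$ are uniformly bounded in horizontal strips. Vitali's
theorem then gives convergence for complex $z$.
\qed

\subsection{Examples}

The first two examples use an elementary case of the collision mechanism of \cite{mn,casas}: if
$\Omega$ is a traceless $2\times2$ matrix and $\tr\,\e^{\Omega}=-2$, then $\Omega$ has distinct
eigenvalues and $\e^\Omega=-1$.

\medskip
\noindent\textbf{Example 2}. Let a single qubit evolve by
$Y(\varepsilon)=\e^{\varepsilon c\sigma_1/2}\e^{\varepsilon c\sigma_3}\e^{\varepsilon c\sigma_1/2}$
with $c>0$. Then $\tr\,Y(\varepsilon)=2\cosh^2(\varepsilon c)$, which equals $-2$ at
$\varepsilon c=\log(1+\sqrt2)+i\pi/2$. At this point $Y(\varepsilon)\ne-1$, so there is no
traceless logarithm. The Magnus series therefore diverges at $\varepsilon=1$ when $c>1.81$. Thus
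Theorem \ref{th.main} reaches beyond the convergence domain even of the series for a single bond.

\medskip
\noindent\textbf{Example 3}. On a chain of qubits, let $S_{\rm e}$ and $S_{\rm o}$ be the sums of
the hopping terms $\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+$ over even and odd $x$. Then
\[
  Y=\e^{cS_{\rm e}/2}\,\e^{cS_{\rm o}}\,\e^{cS_{\rm e}/2}
\]
is the propagator of a symmetric system of strength $h=2c$. It preserves the one-particle
subspace, where (\ref{main}) implies $|\langle x|\Omega|y\rangle|\le C\e^{-a|x-y|}$ for $x\ne y$.
On this subspace $\e^{-2c}\le Y\le\e^{2c}$. As $\Lambda\uparrow\mathbb Z$, $Y$ converges strongly
to a $2$-periodic operator with symbol
\[
  Y(k)=\e^{c\sigma(0)/2}\e^{c\sigma(k)}\e^{c\sigma(0)/2},\qquad
  \sigma(k)=\begin{pmatrix}0&\e^{-ik}\\ \e^{ik}&0\end{pmatrix},
\]
and the logarithms converge strongly as well. So $\log Y(k)$ extends to a traceless holomorphic
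function on $|\mathrm{Im}\,k|<2a$. However,
\[
  \tfrac12\tr\,Y(k)=\cosh^2c+\sinh^2c\,\cos k
\]
equals $-1$ at $k=\pi+2i\log\coth(c/2)$, while $Y(k)\ne-1$. Hence the rate in Theorem
\ref{th.main} must satisfy
\[
  a(h)\le\log\coth(h/4)\sim2\e^{-h/2}\qquad(h\to\infty).
\]
The decay cannot be faster than exponential, and the range of $\Omega$ can grow exponentially
with the strength.

\medskip
\noindent\textbf{Example 4}. In the definition of the strength, the maximum over $x$ cannot be
taken outside the integral. On the qubits $1,\ldots,N$, let $W$ move the last qubit to the second
position by successive swaps of neighbours, and let $Z_x$ be $\sigma_3$ at the site $x$. Then
$Y=W^*\e^{Z_1Z_2}W$ is the propagator of a symmetric system with
$\int_0^1\|A_x(t)\|\,dt\le2\pi$ for every $x$. Yet $\log Y=Z_1Z_N$.

\section{Discussion}\label{sec.5}

For general matrices, the bound $\int\|A\|<\pi$ marks the end of the range in which the Magnus
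exponent is guaranteed to stay in the Lie algebra of the coefficients. We have shown that for
positive definite evolutions of a chain there is no such threshold, even though the volume is
arbitrary and the Lie algebra is that of local Hamiltonians. Assertion (B) holds for all times,
and in the symmetric case (D) holds after the regrouping (\ref{main}). Eigenvalue collisions are
still present. They destroy the convergence of the power series in Example 2, and they fix an
upper bound on the rate of spatial decay in Example 3. They cannot bring that rate down to zero.

The hypotheses have distinct roles. Positivity makes $\ad_\Omega$ generate a group of isometries,
which gives (\ref{fourier}). It also makes the operator $G$ in Lemma \ref{l.split} positive, so
that its logarithm is a derivation of $\cM$. One-dimensional geometry makes the cost of a cut
bounded, which is hypothesis (b) of Theorem \ref{th.abs}.

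Several questions are not settled here. The proof of Lemma \ref{l.soft} is by compactness, so it
gives no explicit lower bound for $a(h)$. Example 3 suggests that the true rate may be
exponentially small in $h$. Our results cover strips of fixed width, by grouping sites, but we do
not know whether Theorem \ref{th.main} holds for all strengths on $\mathbb Z^d$ with $d\ge2$.
Finally, we make no claim about the logarithm of a unitary evolution, which is not expected to be
local in general \cite{kms,adhh}. Theorem \ref{th.polar} separates that problem from the rest: any
local evolution of a chain, of any duration, is a local unitary evolution followed by the
exponential of a local Hamiltonian.

\end{document}
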